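\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\bL}{\mathbf{L}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{frontmatter}

\title{Monotone linear discretizations of anisotropic diffusion on a fixed stencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider linear discretizations of anisotropic diffusion on Cartesian grids. A consistent scheme with nonpositive off-diagonal entries needs a stencil that widens with the anisotropy. We show that the global discrete maximum principle imposes no such restriction. For every smooth elliptic tensor on a smooth domain we construct a linear, conservative, coercive scheme which, on fine enough grids, satisfies this principle and is second order accurate in the maximum norm. It has one unknown per node, and its stencil depends only on the dimension: nine points suffice in the plane. For bounded measurable tensors we give a symmetric convergent scheme on the same stencil which is monotone for every mesh size. For constant tensors on a square, an explicit stabilization makes the inverse of the seven-point matrix nonnegative for all anisotropy ratios.
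\end{abstract}

\end{frontmatter}

\section{Introduction}

Diffusion in an anisotropic medium is modelled by the problem
\begin{equation}\label{pde}
-\ddiv(A\nabla u)=f\quad\text{in }\Omega\subset\R^d,\qquad u=g\quad\text{on }\partial\Omega,
\end{equation}
where $d\ge2$ and $A(x)$ is symmetric and positive definite. The ratio $\kappa$ of the extreme eigenvalues of $A$ can be very large, for instance in layered rock and in magnetized plasmas, see~\cite{Droniou,Sharma}. Nonnegative data $f$ and $g$ give a nonnegative solution, and a linear scheme with the same property is called \emph{monotone}. For schemes that are exact on constants, this is the global discrete maximum principle.

The usual way to obtain monotonicity is to use a scheme of \emph{positive type}, that is, one with nonpositive off-diagonal entries. Motzkin and Wasow~\cite{MW} proved that for every finite stencil there is a constant tensor with no consistent scheme of positive type. On nine points one needs $|A_{12}|\le\min\{A_{11},A_{22}\}$. Related obstructions are due to Kershaw~\cite{Kershaw} and to Buet and Cordier~\cite{Buet}. Nordbotten, Aavatsmark and Eigestad~\cite{NAE} derived weaker sufficient conditions for nine-point control volume methods, but these too fail for strong anisotropy. Keilegavlen, Nordbotten and Aavatsmark~\cite{KNA} then showed that no such method which is exact on linear solutions is monotone on all subgrids for all tensors.

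These results are commonly taken to mean that a linear scheme on a compact stencil cannot be both consistent and monotone for general tensors; see the review~\cite{Droniou} and, for a recent statement, \cite{XuLiYue}. Accordingly, the available monotone methods restrict the tensor~\cite{Rybak,LiZhang}, align the mesh with it~\cite{Huang}, use a stencil that widens with $\kappa$~\cite{Kocan,FM,Ngo}, or are nonlinear~\cite{LePotier,Lipnikov,DLP}.

The negative results, however, concern the signs of the entries, or require the same equations to be monotone on every subgrid. They leave open the following question about the Dirichlet problem itself. \emph{Is there a stencil, depending only on $d$, on which every elliptic tensor has a linear, conservative, convergent and monotone scheme with one unknown per node?} To our knowledge this has not been answered, even for constant tensors in the plane.

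In this work we answer it affirmatively in every dimension, with the stencil
\begin{equation}\label{stencil}
\St=\{-1,0,1\}^2\quad(d=2),\qquad \St=\{v\in\Z^d:|v|_1\le 2d\}\quad(d\ge3).
\end{equation}
For smooth data the scheme is second order accurate in the maximum norm (Theorem~\ref{thm:main}). For bounded measurable tensors there is a symmetric convergent scheme which is monotone for all mesh sizes (Theorem~\ref{thm:rough}). The schemes use linear stabilization terms of two kinds. In the interior, terms of order $h^2$ bring the matrix close to a product of convection--diffusion $M$-matrices. In a boundary layer of width $O(h)$, the tensor is modified. The equations in this layer depend on the position of the boundary, so there is no conflict with~\cite{KNA}. The number of cells across the layer depends on $\kappa$, but the stencil does not.

Several ingredients are classical. Comparison with a product of $M$-matrices goes back to Bramble and Hubbard~\cite{BH64} and Lorenz~\cite{Lorenz}, and splittings also underlie~\cite{NAE}. Factorizations of seven-point operators appear in~\cite{Novikov}. Representing diffusion by transport in opposite directions is the idea of the Goldstein--Kac walk~\cite{Kac} and of kinetic schemes~\cite{ANT}, which carry several unknowns per node. That second order accuracy survives a crude closure at the boundary is known from~\cite{BH62}. Finally, Dr\u{a}g\u{a}nescu, Dupont and Scott~\cite{DDS} showed for linear finite elements that some obtuse meshes have a positive Green's function, while others give negative values near the boundary.

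The paper has four further sections. Section~\ref{sec:example} treats a constant tensor on a square, where the stabilization and the dependence on $\kappa$ are explicit. Section~\ref{sec:abstract} proves a general monotonicity theorem and applies it to rough tensors. In Section~\ref{sec:error} we construct the second order scheme and estimate its error. Section~\ref{sec:conclusions} collects the conclusions and the limitations, and the appendix contains the local computations.

\section{A monotone seven-point scheme: two-dimensional example}\label{sec:example}

Let $\Omega=(0,1)^2$ and $h=1/N$, and consider the constant tensor
\[
A=\begin{pmatrix}a&c\\c&b\end{pmatrix},\qquad a,b>0,\quad 0<c\le\sqrt{ab}.
\]
The degenerate case $\kappa=\infty$ is allowed. The case $c<0$ follows by reflection, and for $c=0$ the five-point scheme is of positive type.

\subsection{Discretization and stabilization}

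We set
\[
\vartheta=\frac{c}{a+c}+\frac{c}{b+c}=1-\frac{\det A}{(a+c)(b+c)}\in(0,1],\qquad
\omega_k=\max\Big\{1,\vartheta\,\frac{k+1}{k}\Big\}.
\]
For $1\le i,j\le N-1$ the scheme is $(Lu_h)_{ij}=f(ih,jh)$, with $u_h=g$ at the boundary nodes and
\begin{equation}\label{seven}
\begin{split}
h^2(Lu)_{ij}={}&(a+c)\,\omega_j\,(2u_{ij}-u_{i+1,j}-u_{i-1,j})\\
&+(b+c)\,\omega_i\,(2u_{ij}-u_{i,j+1}-u_{i,j-1})\\
&-c\,(2u_{ij}-u_{i+1,j-1}-u_{i-1,j+1}).
\end{split}
\end{equation}
With $\omega_k\equiv1$ this is the standard seven-point scheme, taken along the diagonal that produces positive off-diagonal entries. The factors $\omega_k$ add tangential diffusion along two sides of the square. The scheme is symmetric, conservative and exact on linear solutions. We write $\bL$ for the matrix of $h^2L$ with zero boundary values.

\subsection{Monotonicity and accuracy}

\begin{theorem}\label{thm:seven}
For every $N\ge2$ and every $A$ as above, $\bL$ is positive definite and $\bL^{-1}\ge0$ entrywise.
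\end{theorem}

\begin{proof}
For $\omega_k\equiv1$ the symbol of \eqref{seven} is $a|z_1|^2+b|z_2|^2+2c\,\mathrm{Re}(z_1\bar z_2)$, where $z_k=e^{\mathrm{i}\xi_k}-1$. This is a nonzero, nonnegative trigonometric polynomial, so the corresponding matrix is positive definite. Since $\omega_k\ge1$, the stabilization adds a positive semidefinite matrix.

Let $s_k=\min\{\vartheta,k/(k+1)\}$, so that $s_0=0$ and $s_k=\vartheta/\omega_k$ for $k\ge1$. Define
\[
X=\frac{c}{\vartheta(b+c)},\qquad Y=\frac{c}{\vartheta(a+c)},\qquad \alpha_i=Xs_i,\qquad\beta_j=Ys_j .
\]
Then $X+Y=1$, and the first two weights in \eqref{seven} are $c/\beta_j$ and $c/\alpha_i$. On grid functions with zero boundary values we define a triangular matrix $Q$ and a diagonal matrix $D$ by
\[
(Qu)_{ij}=u_{ij}-\alpha_iu_{i+1,j}-\beta_ju_{i,j+1},\qquad D_{ij}=\frac{c}{\alpha_i\beta_j}.
\]
The off-diagonal entries of $M=Q^TDQ$ are $-c/\beta_j$, $-c/\alpha_i$ and $c$, the same as those of $\bL$. The diagonal entries of $M$ and $\bL$ are, respectively,
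\[
D_{ij}(1+\alpha_i\alpha_{i-1}+\beta_j\beta_{j-1})\qquad\text{and}\qquad D_{ij}(2\alpha_i+2\beta_j-2\alpha_i\beta_j).
\]
This includes $i=1$ and $j=1$, because $\alpha_0=\beta_0=0$. Hence $\bL=M-V$ with $V$ diagonal and
\begin{align*}
V_{ij}/D_{ij}&=(1-\alpha_i-\beta_j)^2-\alpha_i(\alpha_i-\alpha_{i-1})-\beta_j(\beta_j-\beta_{j-1})\\
&\ge X^2\big[(1-s_i)^2-s_i(s_i-s_{i-1})\big]+Y^2\big[(1-s_j)^2-s_j(s_j-s_{j-1})\big].
\end{align*}
Here we used $1-\alpha_i-\beta_j=X(1-s_i)+Y(1-s_j)$. Both brackets are nonnegative, since $s_k\le k/(k+1)$ and $0\le s_k-s_{k-1}\le1/(k(k+1))$. Thus $V\ge0$.

We have $Q^{-1}\ge0$, and so $M^{-1}\ge0$. Because $M-V$ is positive definite, the eigenvalues of $M^{-1}V$ lie in $[0,1)$. Therefore $\bL^{-1}=\sum_{n\ge0}(M^{-1}V)^nM^{-1}\ge0$.
\end{proof}

\begin{theorem}\label{thm:seven-error}
If $u\in C^4(\overline\Omega)$ solves \eqref{pde}, then, with an absolute constant $C$,
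\[
\max_{i,j}|u(ih,jh)-(u_h)_{ij}|\le C\,\frac{a+b}{\min\{a,b\}}\,\min\{h,\kappa h^2\}\,\|u\|_{C^4}.
\]
\end{theorem}

\begin{proof}
Given $r_k\ge0$, let $\phi_i=a^{-1}\sum_{k=1}^{N-1}\min\{i,k\}\,r_k$, regarded as a grid function independent of $j$. It is concave and nondecreasing in $i$, with $\phi_0=0$, and
\[
h^2(L\phi)_{ij}=\big((a+c)\omega_j-c\big)\,r_i/a\ge r_i .
\]
We claim that setting the boundary values of $\phi$ to zero does not decrease $L\phi$. Only the diagonal neighbors give negative contributions, and we pair each of them with a different axial neighbor on the boundary.
\begin{itemize}
\item If $j=1$, we pair $(i+1,0)$ with $(i,0)$. Their sum is $c\phi_i/\alpha_i-c\phi_{i+1}\ge0$, since $\phi_{i+1}\le\frac{i+1}{i}\phi_i$ and $\alpha_i\le\frac{i}{i+1}$.
\item If $j>1$ and $i=N-1$, we pair $(N,j-1)$ with $(N,j)$. Their sum is $(c/\beta_j-c)\phi_N\ge0$.
\item If $j=N-1$, we pair $(i-1,N)$ with $(i,N)$. Their sum is $c\phi_i/\alpha_i-c\phi_{i-1}\ge0$.
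\end{itemize}
The remaining diagonal boundary neighbors lie on the left side, where $\phi_0=0$. So $\bL\phi\ge r$, and Theorem~\ref{thm:seven} gives $0\le\bL^{-1}r\le a^{-1}\sum_kk\,r_k$. The same holds for functions of $j$, with $b$ in place of $a$.

The truncation error of \eqref{seven} is at most
\[
C(a+b)\big[h^2+(\omega_i-1)+(\omega_j-1)\big]\|u\|_{C^4}.
\]
Now $k(\omega_k-1)\le1$, and this quantity vanishes unless
\[
k<\frac{\vartheta}{1-\vartheta}=\frac{c(a+b+2c)}{\det A}\le\frac{(a+b)^2}{\det A}\le4\kappa .
\]
Hence $h^2\sum_kk(\omega_k-1)\le\min\{h,4\kappa h^2\}$. Applying the bound above with $r_k=\omega_k-1$ and with $r_k=h^2$ completes the proof.
\end{proof}

Thus, if the strong direction of $A$ stays away from the axes, the scheme is first order accurate uniformly in $\kappa$. Theorem~\ref{thm:seven} gives monotonicity with respect to $f$. The schemes below are also monotone with respect to $g$.

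\section{Monotonicity of perturbations of product stencils}\label{sec:abstract}

We now let $d\ge2$ and fix $0<\lambda\le\Lambda$. We denote by $\mathcal K$ the set of symmetric matrices with spectrum in $[\lambda,\Lambda]$, and we write $\St^*=\St\setminus\{0\}$. In this section, constants depend only on $d$, $\lambda$ and $\Lambda$ unless stated otherwise.

\subsection{Reference stencils}

A finitely supported function $q:\Z^d\to\R$ acts on grid functions by $u\mapsto\sum_vq_vu(\cdot+hv)$, and composition corresponds to convolution. We write $\iota$ for the identity. We call $q$ \emph{elementary} if
\[
q_v=0\ \text{ for }|v|_1>1,\qquad q_v\le0\ \text{ for }|v|_1=1,\qquad\sum_vq_v=1 .
\]
Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,2]$ and $\chi=1$ on $[3,\infty)$. For a parameter $z=(X,\alpha,s)$ in the compact set $Z=\mathcal K\times[\lambda,\Lambda]\times[0,3]$, let
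\[
S(z)=\chi(s)^2X+\big(1-\chi(s)^2\big)\,\alpha I\in\mathcal K .
\]
Later, $s$ will measure the distance to the boundary. The following lemma is proved in \ref{app}.

\begin{lemma}\label{lem:ref}
There are $m\le2d$, $\gamma>0$, and Lipschitz functions on $Z$, namely real weights $w_v$ for $v\in\St^*$, a scalar $t>0$, and elementary stencils $q^1,\dots,q^m$, with the following properties. Here $\ell_v=-w_v$ for $v\in\St^*$ and $\ell_0=\sum_vw_v$.
\begin{enumerate}
\item[(W1)] $w_{-v}=w_v$ and $\frac12\sum_vw_v\,vv^T=S(z)$.
\item[(W2)] $(q^1*\dots*q^m-t\ell)_v\ge\gamma$ for all $v\in\St$.
\item[(W3)] If $s\le1$, then $q^1=\dots=q^m=\iota$.
\item[(W4)] If $z_1,\dots,z_m$ are within $\gamma$ of each other and $q^j_{v_j}(z_j)\ne0$ for all $j$, then $v_1+\dots+v_m\in\St$.
\end{enumerate}
\end{lemma}

The weights $w_v$ need not be positive. For $s\le1$, however, (W2) and (W3) give
\begin{equation}\label{wpos}
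w_v\ge\gamma/\max_Zt>0\qquad\text{for all }v\in\St^*.
\end{equation}

\subsection{A class of schemes with slowly varying weights}

Let $\Omega$ be bounded and open, and let $\Omega_h=\Omega\cap h\Z^d$. For $x\in\Omega_h$ and $v\in\St^*$ we set $x_v=x+hv$ and $\sigma_v(x)=1$ if $x+hv\in\Omega$. Otherwise we say that the link is \emph{cut}, and $x_v=x+\sigma_v(x)hv$, with $\sigma_v(x)\in(0,1]$, is its first point on $\partial\Omega$. We consider schemes of the form
\begin{equation}\label{scheme}
(L_hu)(x):=\frac1{h^2}\sum_{v\in\St^*}k_v(x)\,\frac{u(x)-u(x_v)}{\sigma_v(x)}=f_h(x),\qquad x\in\Omega_h,
\end{equation}
with $u(x_v)=g(x_v)$ on cut links. This is the usual closure by linear extrapolation, see~\cite{Gibou}.

We assume that there are a field $z=(X,\alpha,s):\R^d\to Z$ and a number $\varepsilon>0$ such that:
\begin{enumerate}
\item[(H1)] $|z(x)-z(y)|\le\varepsilon$ whenever $|x-y|\le2dh$.
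\item[(H2)] $s(x)\le1$ whenever $\dist(x,\R^d\setminus\Omega)\le2dh$.
\item[(H3)] $|k_v(x)-w_v(z(x))|\le\varepsilon$ at all nodes within $2dh$ of $\Omega$.
\end{enumerate}
We call the scheme \emph{conservative} if
\begin{equation}\label{cons}
\sum_vk_v(x)=\sum_vk_{-v}(x+hv)\qquad\text{for all }x\in\Omega_h .
\end{equation}
In that case $h^2L_hu(x)$ is the sum of the antisymmetric fluxes $k_{-v}(y)u(x)-k_v(x)u(y)$ to the nodes $y=x+hv\in\Omega_h$, and of boundary fluxes along the cut links. For $u$ extended by zero outside $\Omega_h$, we write
\[
\|u\|_{1,h}^2=h^{d-2}\sum_{x\in h\Z^d}\sum_{i=1}^d\big(u(x+he_i)-u(x)\big)^2 .
\]

\begin{theorem}\label{thm:abstract}
There are $\varepsilon_0,c_*>0$ such that (H1)--(H3) with $\varepsilon\le\varepsilon_0$ imply the following.
\begin{enumerate}
\item[(i)] The scheme \eqref{scheme} is uniquely solvable, and $f_h\ge0$, $g\ge0$ imply $u\ge0$. At nodes with a cut link, all $k_v(x)\ge c_*$.
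\item[(ii)] If \eqref{cons} holds, then $h^d\sum_{\Omega_h}u\,L_hu\ge c_*\|u\|_{1,h}^2$ for all $u$ with zero boundary values.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We call $x\in\Omega_h$ \emph{outer} if $\dist(x,\R^d\setminus\Omega)\le2dh$, and \emph{inner} otherwise. Only outer nodes have cut links. For small $\varepsilon$, the weights at outer nodes are bounded below by a positive constant, by (H2), (H3) and \eqref{wpos}. We write $h^2L_hu=\bL u-\bL_Bg$, where $\bL$ acts on the values in $\Omega_h$. Then $\bL_B\ge0$ and $\bL\mathbf1=\bL_B\mathbf1$.

Let $Q^j$ be the matrix on $\Omega_h$ whose row $x$ is the stencil $q^j(z(x))$. It is well defined because its outer rows are rows of the identity, by (W3). It has nonpositive off-diagonal entries and row sums one, so its inverse is nonnegative with positive diagonal. Hence $F=Q^1\cdots Q^m$ satisfies $F\mathbf1=\mathbf1$, and $F^{-1}$ is nonnegative with positive diagonal. The outer rows of $F$ are rows of the identity.

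Let $T$ be the diagonal matrix with entries $t(z(x))$ at inner nodes and $1/(2\bL_{xx})$ at outer nodes, and let $N=F-T\bL$. In an outer row, $N_{xx}=1/2$, and the other entries are positive on the stencil and zero off it. In an inner row,
\[
F_{x,x+hv}=\sum_{v_1+\dots+v_m=v}\ \prod_{j=1}^mq^j_{v_j}\big(z(x+h(v_1+\dots+v_{j-1}))\big).
\]
For small $\varepsilon$ this vanishes when $v\notin\St$, by (H1) and (W4). For $v\in\St$, the Lipschitz continuity, (H1), (H3) and (W2) give
\[
N_{x,x+hv}=(q^1*\dots*q^m-t\ell)_v(z(x))+O(\varepsilon)\ge\gamma/2 .
\]
Thus $N\ge0$. The scheme is equivalent to
\[
u=Pu+F^{-1}T(\bL_Bg+h^2f_h),\qquad P=F^{-1}N\ge0,
\]
and $P\mathbf1=\mathbf1-F^{-1}T\bL_B\mathbf1\le\mathbf1$. If $x+he_1\in\Omega_h$, then $P_{x,x+he_1}>0$. Otherwise $(P\mathbf1)_x<1$. So every node is joined by positive entries of $P$ to a row with sum less than one, and the spectral radius of $P$ is less than one. The Neumann series proves (i). The argument is valid for arbitrary values $\sigma_v(x)>0$ on the cut links.

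(ii) Replacing all $\sigma_v$ by one decreases the quadratic form, because the weights on cut links are positive. After this replacement, \eqref{cons} shows that the form does not change if we replace $k_v(x)$ by $\bar k_v(x)=\frac12(k_v(x)+k_{-v}(x+hv))$. For $\tau\in[0,1]$ let $z^\tau=(X,\alpha,\tau s)$ and
\begin{gather*}
\bar w^\tau_v(x)=\tfrac12\big[w_v(z^\tau(x))+w_v(z^\tau(x+hv))\big],\\
k_v^\tau=\bar w_v^\tau+(\bar k_v-\bar w_v^1)-c_*\mathbf1_{\{|v|_1=1\}} .
\end{gather*}
The field $z^\tau$ satisfies (H1) and (H2), and on $\Omega_h$ we have $|k_v^\tau-w_v(z^\tau)|\le C\varepsilon+c_*$. After decreasing $\varepsilon_0$ and $c_*$, the proof of (i) shows that the symmetric matrices $\bL^\tau$ with weights $k^\tau_v$ are all nonsingular. The weights of $\bL^0$ are positive by \eqref{wpos}, so $\bL^0$ is positive definite. By continuity $\bL^1$ is positive definite, which gives (ii).
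\end{proof}

\subsection{Application to bounded measurable tensors}

Let $\delta$ be the signed distance to $\partial\Omega$, positive in $\Omega$. For a number $R\ge4d$ we put
\begin{equation}\label{layer}
\rho=Rh,\qquad s(x)=\min\{3,\max\{0,\delta(x)/\rho\}\}.
\end{equation}
This choice satisfies (H2). Let $A:\Omega\to\mathcal K$ be measurable, extend it by $\lambda I$, and let $A_\rho(x)$ be its mean over the ball of radius $\rho$ centered at $x$. We use \eqref{scheme} with
\begin{equation}\label{roughweights}
z=(A_\rho,\lambda,s),\qquad k_v(x)=w_v\big(z(x+hv/2)\big).
\end{equation}
We take for $f_h(x)$ the mean of $f$, extended by zero, over the grid cell centered at $x$. Grid functions are identified with functions that are constant on these cells.

\begin{theorem}\label{thm:rough}
There is $R=R(d,\lambda,\Lambda)$ such that, for every bounded open set $\Omega$, every measurable $A:\Omega\to\mathcal K$ and every $h>0$, the scheme \eqref{scheme}, \eqref{roughweights} is symmetric, conservative, coercive and monotone. If $\Omega$ is Lipschitz, $f\in L^2(\Omega)$ and $g=0$, its solution $u_h$ converges in $L^2$ to the weak solution of \eqref{pde} as $h\to0$.
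\end{theorem}

\begin{proof}
We have $k_v(x)=k_{-v}(x+hv)$, which gives symmetry and \eqref{cons}. The field $z$ has Lipschitz constant $C/\rho$, so (H1) and (H3) hold with $\varepsilon=C/R$. Theorem~\ref{thm:abstract} applies for large $R$.

Coercivity and the discrete Poincar\'e inequality bound $\|u_h\|_{1,h}$. By the discrete Rellich theorem~\cite{EGH}, a subsequence converges in $L^2$ to some $u\in H_0^1(\Omega)$. The quotients $\partial_v^hu_h=(u_h(\cdot+hv)-u_h)/h$ then converge weakly to $v\cdot\nabla u$. For $\varphi\in C_c^\infty(\Omega)$ and small $h$,
\[
\frac12\sum_{v\in\St^*}h^d\sum_xk_v\,\partial_v^hu_h\,\partial_v^h\varphi=h^d\sum_xf_h\varphi .
\]
The functions $k_v$ are uniformly bounded and converge to $w_v(A(y),\lambda,3)$ at every Lebesgue point $y\in\Omega$ of $A$. By (W1), the limit of this identity is $\int_\Omega A\nabla u\cdot\nabla\varphi=\int_\Omega f\varphi$. The limit $u$ is therefore unique, and the whole family converges.
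\end{proof}

\section{Error estimates for smooth tensors}\label{sec:error}

The scheme \eqref{roughweights} changes the normal flux in the boundary layer. To reach second order, we now modify the tensor by a divergence-free field instead.

We assume that $\Omega$ is a bounded smooth domain and that $A$ is the restriction of a smooth function $\R^d\to\mathcal K$ with bounded derivatives. We keep the notation \eqref{layer} and put
\[
\mu=1/R+Rh .
\]
Constants may now depend on $\Omega$ and $A$. Until $R$ is fixed, they do not depend on $R$ or $h$.

\subsection{Modification of the tensor near the boundary}

Choose $\delta_0\in(0,1]$ so that $\delta$ is smooth on a neighborhood of $\{|\delta|\le\delta_0\}$, and assume $16\rho\le\delta_0$. On this set let
\begin{gather*}
n=\nabla\delta,\qquad\alpha=n\cdot An,\qquad a=An-\alpha n,\\
J=na^T-an^T,\qquad E=\alpha I-A+J .
\end{gather*}
Then $J$ is skew-symmetric and $n^TE=0$. We extend $\alpha$ to a Lipschitz function on $\R^d$ with values in $[\lambda,\Lambda]$, and we take $z=(A,\alpha,s)$.

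Let $\eta=1-\chi^2$ and $H(r)=-\int_r^\infty\eta$. On $\{\delta\ge-\rho\}$ we define
\[
G_{ij}=\sum_{k=1}^d\partial_k\Big(\rho\,H(\delta/\rho)\,(n_kE_{ij}-n_iE_{kj})\Big),
\]
where $G=0$ for $\delta\ge3\rho$. The potential is antisymmetric in $i$ and $k$, so $\sum_i\partial_iG_{ij}=0$. Since $n^TE=0$, we have $G=\eta(\delta/\rho)E+O(\rho)$, and hence
\begin{equation}\label{AG}
A+G=S(z)+\widehat J+O(\rho),\qquad\widehat J=\eta(\delta/\rho)\,J .
\end{equation}

For a cell face with normal $e_i$ and center $y$, let $B_{ij}(y)$ be $A_{ij}(y)$ plus the mean of $G_{ij}$ over the face. We write $D_i\phi(x)=(\phi(x+he_i/2)-\phi(x-he_i/2))/h$. The divergence theorem and \eqref{AG} give, for nodes $x$ within $2dh$ of $\Omega$,
\begin{gather}
\sum_iD_iB_{ij}(x)=\sum_iD_iA_{ij}(x),\label{divB}\\
B_{ij}(x\pm he_i/2)=S_{ij}(z(x))+\widehat J_{ij}(x)+O(\mu).\label{Bclose}
\end{gather}

\subsection{Numerical fluxes}

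Consider a face with normal $e_i$ and center $y$, and write $[u]_p=u(y+hp)-u(y-hp)$. We approximate the derivatives at $y$ by
\[
\nabla^h_iu=\frac{[u]_{e_i/2}}{h},\qquad\nabla^h_ju=\frac{[u]_{e_j+e_i/2}+[u]_{e_j-e_i/2}}{4h}\quad(j\ne i).
\]
For each $v\in\St^*$ we fix a shortest lattice path $0=p_0,p_1,\dots,p_{|v|_1}=v$, and we let $\bar p_l=(p_{l-1}+p_l)/2$. We set
\[
\Gamma_{i,v}u(y)=\frac{\sgn v_i}{2h}\sum_l\big([u]_{\bar p_l}+[u]_{v-\bar p_l}\big),
\]
where the sum runs over the $|v_i|$ steps parallel to $e_i$. These expressions involve only nodal values. They are central differences, so for a quadratic polynomial $u$ they give exactly $\partial_ju(y)$ and $v_i\,v\cdot\nabla u(y)$. Moreover,
\begin{equation}\label{tele}
\sum_iD_i\Gamma_{i,v}u(x)=h^{-2}\big(u(x+hv)-2u(x)+u(x-hv)\big).
\end{equation}
Indeed, with $U(p)=u(x+hp)+u(x-hp)$, step $l$ contributes
\[
(2h^2)^{-1}\big[U(p_l)-U(p_{l-1})+U(v-p_{l-1})-U(v-p_l)\big],
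\]
and the sum over $l$ telescopes.

The numerical flux and the operator on the lattice are
\begin{gather}
\Phi_iu(y)=\frac12\sum_{v\in\St^*}w_v(z(y))\,\Gamma_{i,v}u(y)+\sum_j\big(B_{ij}(y)-S_{ij}(z(y))\big)\nabla_j^hu(y),\label{flux}\\
\widetilde Lu=-\sum_iD_i\Phi_iu .\notag
\end{gather}
The vectors $\pm p_l$, $\pm(v-p_l)$, and $\pm e_i\pm e_j$ for $i\neq j$, belong to $\St$. Since $\widetilde L$ annihilates constants, we can write
\begin{equation}\label{kdef}
\widetilde Lu(x)=h^{-2}\sum_{v\in\St^*}k_v(x)\big(u(x)-u(x+hv)\big).
\end{equation}
Our scheme is \eqref{scheme} with these weights and with $f_h(x)=f(x)$. At nodes without cut links it is the balance of the face fluxes \eqref{flux}.

In the next lemma, $|\phi|_k$ is the maximum of the derivatives of order $k$ on the ball of radius $3dh$ centered at $x$.

\begin{lemma}\label{lem:cons}
The weights in \eqref{kdef} satisfy \eqref{cons}, and (H1)--(H3) hold with $\varepsilon=C\mu$. For $x\in\Omega_h$ and $\phi\in C^4$,
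\begin{align}
\widetilde L\phi(x)&=-S(z(x)):D^2\phi(x)+O\big(|\phi|_1+\mu|\phi|_2+h|\phi|_3\big),\label{c1}\\
\widetilde L\phi(x)&=-\ddiv(A\nabla\phi)(x)+O\big(h^2\|\phi\|_{C^4}\big)\qquad\text{if }\delta(x)\ge4\rho,\label{c2}\\
L_h\phi(x)&=\widetilde L\phi(x)+O(|\phi|_2).\label{c3}
\end{align}
The last error term vanishes at nodes without cut links.
\end{lemma}

\begin{proof}
The flux form implies that the column sums of $\widetilde L$ vanish, which is \eqref{cons}. Condition (H1) follows from the definition of $z$, and (H2) from \eqref{layer}.

To verify (H3), we freeze the coefficients on the faces of the cell of $x$. That is, we replace $w_v(z(y))$ by $w_v(z(x))$, and $B_{ij}(y)-S_{ij}(z(y))$ by $\widehat J_{ij}(x)$. By (H1) and \eqref{Bclose}, this changes the weights by $O(\mu)$. By \eqref{tele}, the first sum in \eqref{flux} now gives the weights $w_v(z(x))$. The second sum contributes nothing, because $\widehat J$ is skew-symmetric and $D_i\nabla_j^h$ is the central mixed difference for $i\ne j$.

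By (W1) and exactness on quadratics,
\begin{equation}\label{fluxerr}
\Phi_i\phi(y)=\sum_jB_{ij}(y)\,\partial_j\phi(y)+r_i(y),\qquad|r_i(y)|\le Ch^2|\phi|_3 .
\end{equation}
Let $\overline B_{ij}$ be the mean of the two values $B_{ij}(x\pm he_i/2)$. Since $B$ is bounded, the discrete product rule gives
\[
D_i(B_{ij}\partial_j\phi)=(D_iB_{ij})\,\partial_j\phi(x)+\overline B_{ij}\,\partial_i\partial_j\phi(x)+O(h|\phi|_3).
\]
We sum over $i$ and $j$ and use \eqref{divB}, \eqref{Bclose} and $\widehat J:D^2\phi=0$. This proves \eqref{c1}.

If $\delta(x)\ge4\rho$, then $s=3$ and $B=A=S(z)$ on the faces of the cell. By Taylor's formula,
\[
r_i(y)=h^2\sum_vw_v(A(y),\alpha(y),3)\,P_{i,v}\big(D^3\phi(y)\big)+O\big(h^3\|\phi\|_{C^4}\big)
\]
with fixed linear forms $P_{i,v}$. The coefficients are Lipschitz in $y$, so $D_ir_i=O(h^2\|\phi\|_{C^4})$. Central differencing of $A\nabla\phi$ has an error of the same order, and \eqref{c2} follows.

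Finally, \eqref{c3} holds because $(\phi(x)-\phi(x+\sigma hv))/\sigma=-hv\cdot\nabla\phi(x)+O(h^2|\phi|_2)$, uniformly for $0<\sigma\le1$.
\end{proof}

\subsection{Maximum norm estimate}

\begin{theorem}\label{thm:main}
Let $\Omega$ and $A$ be smooth. There are $R$, $h_0$ and $C$, depending on $\Omega$ and $A$, such that for $h\le h_0$ the linear scheme \eqref{scheme}, \eqref{kdef} on the stencil \eqref{stencil} has the following properties.
\begin{enumerate}
\item[(i)] It is conservative, coercive and uniquely solvable.
\item[(ii)] If $f\ge0$ and $g\ge0$, then $u_h\ge0$. If $f=0$, then $\min g\le u_h\le\max g$.
\item[(iii)] If $A$ is constant, it reproduces every linear solution exactly.
\item[(iv)] If $u\in C^4(\overline\Omega)$ solves \eqref{pde}, then $\max_{\Omega_h}|u-u_h|\le Ch^2\|u\|_{C^4}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We can make $\mu$ as small as we wish by taking first $R$ large and then $h_0$ small. Then (i) and (ii) follow from Lemma~\ref{lem:cons} and Theorem~\ref{thm:abstract}, since $L_h$ annihilates constants. Property (iii) follows from \eqref{fluxerr}, \eqref{divB} and \eqref{c3}.

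For (iv) we use three comparison functions. The first is $\psi_1=K-e^{\beta x_1}$, where $K$ is chosen so that $\psi_1\ge0$ on $\overline\Omega$. If $3dh\beta\le1$, then \eqref{c1} gives
\[
\widetilde L\psi_1\ge e^{\beta x_1}\big(\lambda\beta^2-C(\beta+\mu\beta^2+h\beta^3)\big).
\]
For $\mu$ small, $\beta$ large and then $h$ small, we obtain $\widetilde L\psi_1\ge c_1>0$ on $\Omega_h$.

The second is $\psi_2=\rho^2(1-\zeta e^{-\delta/\rho})$, where $0\le\zeta\le1$ is a fixed smooth function with $\zeta=1$ for $\delta\le\delta_0/2$ and $\zeta=0$ for $\delta\ge\delta_0$. Then $0\le\psi_2\le\rho^2$ on $\overline\Omega$. At nodes with $\delta\le\delta_0/4$ we have
\[
D^2\psi_2=-e^{-\delta/\rho}\big(nn^T-\rho D^2\delta\big),\qquad|\psi_2|_k\le C\rho^{2-k}e^{-\delta/\rho}\quad(1\le k\le3).
\]
Since $\rho+h/\rho=\mu$, it follows from \eqref{c1} that, for small $\mu$,
\[
\widetilde L\psi_2\ge(\lambda-C\mu)\,e^{-\delta/\rho}\ge\tfrac12\lambda\,e^{-\delta/\rho}.
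\]
We now fix $R$. At the other nodes, $|\widetilde L\psi_2|\le CR^2e^{-\delta_0/(8\rho)}\le h^2$ for small $h$.

The third function, $\psi_3$, equals one on $\Omega_h$ and zero at the boundary points. By Theorem~\ref{thm:abstract}(i), $L_h\psi_3\ge c_*h^{-2}$ at nodes with a cut link, and $L_h\psi_3=0$ at all other nodes.

Let $\psi=K_1h^2\psi_1+K_2\psi_2+K_3h^2\psi_3$, with $K_2=2e^4/\lambda$ and $K_1=(1+K_2)/c_1$. The error terms \eqref{c3} for $\psi_1$ and $\psi_2$ are bounded, and they occur only at nodes with cut links. So for a large constant $K_3$,
\[
L_h\psi\ge h^2+\mathbf1_{\{\delta<4\rho\}},\qquad0\le\psi\le Ch^2 .
\]
On the other hand, we extend $u$ to a $C^4$ function on $\R^d$ and apply Lemma~\ref{lem:cons} to get
\[
|L_h(u-u_h)|\le C\|u\|_{C^4}\big(h^2+\mathbf1_{\{\delta<4\rho\}}\big).
\]
Since $u-u_h$ vanishes at the boundary points, monotonicity gives $|u-u_h|\le C\|u\|_{C^4}\,\psi$, which proves (iv).
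\end{proof}

\begin{remark}
The margin $\gamma$ in (W2) also accommodates lower order terms. Central differences for a smooth convection term change the weights by $O(h)$, and they preserve \eqref{c1}--\eqref{c3} with the corresponding continuous operator in \eqref{c2}. So (ii) and (iv) hold as well for operators in nondivergence form, which is the setting of~\cite{MW}.

Adding $I/\Delta t$ to $L_h$ keeps $N$ nonnegative in the proof of Theorem~\ref{thm:abstract}, provided $\Delta t\ge Ch^2$. The implicit Euler method is then monotone. Some lower bound on $\Delta t$ is necessary: if $(I+\Delta t\,L_h)^{-1}\ge0$ for all small $\Delta t$, then the matrix of $L_h$ has nonpositive off-diagonal entries.
\end{remark}

\section{Conclusions}\label{sec:conclusions}

The Motzkin--Wasow barrier applies to schemes of positive type, but not to the global discrete maximum principle. In every dimension a single stencil supports linear, conservative, coercive and monotone schemes for all elliptic tensors, with second order convergence for smooth data. In the plane, the nine-point stencil is enough.

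The results have limitations. The grids are Cartesian and the boundary conditions are of Dirichlet type. The width $R$ of the layer, the threshold $h_0$ and the error constant in Theorem~\ref{thm:main} depend on the anisotropy, and we have quantified this dependence only in the example of Section~\ref{sec:example}. For $d\ge3$ we have not tried to minimize the stencil. We report no numerical experiments. Whether a similar construction exists on unstructured meshes remains open.

\appendix
\section{Construction of the reference stencils}\label{app}

We prove Lemma~\ref{lem:ref}. In both cases below it is enough to check that the entries in (W2) are positive, since they are continuous on the compact set $Z$.

\subsection*{Two dimensions}

Write $S(z)=\left(\begin{smallmatrix}a&c\\c&b\end{smallmatrix}\right)$, and let $\varsigma=1$ if $c\ge0$ and $\varsigma=-1$ otherwise. For a small $\tau\in(0,\lambda/4)$, we set
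\begin{gather*}
w_{\pm e_1}=W_1:=a+|c|-2\tau,\qquad w_{\pm e_2}=W_2:=b+|c|-2\tau,\\
w_{\pm(1,\varsigma)}=\tau,\qquad w_{\pm(1,-\varsigma)}=\tau-|c| .
\end{gather*}
These weights are Lipschitz, also across $c=0$, and they satisfy (W1). Let
\[
c_+=\max\{|c|-\tau/2,0\},\qquad p_1=\frac{c_+}{W_2},\qquad p_2=\frac{c_+}{W_1},\qquad\tilde t=\frac{c_++\tau/2}{W_1W_2}.
\]
Let $\tilde q^{\pm}$ be the stencil with entries $1$ at $0$, $-p_1$ at $\pm e_1$, and $-p_2$ at $\pm\varsigma e_2$. It is Lipschitz in $z$, because $p_1=p_2=0$ for $|c|\le\tau/2$. The entries of $\tilde q^+*\tilde q^--\tilde t\ell$ are
\begin{align*}
\text{at }\pm e_i:&\quad\tilde tW_i-p_i=\frac{\tau W_i}{2W_1W_2}>0,\\
\text{at }\pm(1,\varsigma):&\quad\tilde t\tau>0,\\
\text{at }\pm(1,-\varsigma):&\quad p_1p_2+\tilde t(\tau-|c|)\ge\frac{c_+^2+(c_++\tau/2)(\tau/2-c_+)}{W_1W_2}=\frac{\tau^2}{4W_1W_2}>0,\\
\text{at }0:&\quad1+p_1^2+p_2^2-2\tilde t\,(W_1+W_2+2\tau-|c|).
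\end{align*}
For $\tau=0$ the last expression equals $(1-p_1-p_2)^2$, and
\[
1-p_1-p_2=\frac{\det S(z)}{(a+|c|)(b+|c|)}\ge\frac{\lambda^2}{4\Lambda^2}.
\]
By uniform continuity we can fix $\tau>0$ so that both the entry at $0$ and $1-p_1-p_2$ are positive on $Z$. We take $m=2$ and
\[
q^1=\frac{\tilde q^+}{1-p_1-p_2},\qquad q^2=\frac{\tilde q^-}{1-p_1-p_2},\qquad t=\frac{\tilde t}{(1-p_1-p_2)^2}.
\]
These stencils are elementary, and (W2) holds. For $s\le2$ we have $c=0$, which gives (W3).

It remains to check (W4), which is clear if one of the factors is $\iota$. Otherwise $|c|>\tau/2$ at both $z_1$ and $z_2$, so $\varsigma$ is the same at both when $\gamma$ is small. Then (W4) follows from $\{0,e_1,\varsigma e_2\}+\{0,-e_1,-\varsigma e_2\}\subset\St$.

\subsection*{Three and more dimensions}

Let $\pi$ be the stencil equal to $1/|\St|$ on $\St$. By symmetry, its symbol $\sum_v\pi_ve^{\mathrm{i}v\cdot\xi}$ is $1-c_0|\xi|^2+O(|\xi|^4)$, with $c_0>0$. Fix $t_0$ so large that
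\[
\frac{t_0\lambda/2-c_0}{2d}\ge\frac{\sqrt{t_0\Lambda}}2 .
\]
Let $t=c_0/\alpha$ for $s\le1$ and $t=t_0$ for $s\ge2$, and let $t$ be affine in $s$ in between. Let $\hat b_1,\dots,\hat b_d$ be the columns of $(X-\frac\lambda2I)^{1/2}$. They are Lipschitz on $\mathcal K$ and have length at most $\sqrt\Lambda$. With $\chi=\chi(s)$, we set
\[
b_j=\chi\sqrt t\,\hat b_j,\qquad\nu=\frac{t\,\big[\chi^2\lambda/2+(1-\chi^2)\alpha\big]-c_0}{2d}.
\]
We take $m=2d$. The stencils $q^{2j-1}$ and $q^{2j}$ have the entry $1+2d\nu$ at $0$. At $\pm e_i$, their entries are $-\nu\pm(b_j)_i/2$ and $-\nu\mp(b_j)_i/2$, respectively.

These stencils are elementary. For $s\le2$ we have $b_j=0$ and $\nu\ge0$, and for $s\ge2$ the choice of $t_0$ gives $\nu\ge|b_j|/2$. For $s\le1$ we have $\nu=0$, which is (W3). Property (W4) holds by the definition of $\St$.

The product $p=q^1*\dots*q^{2d}$ is supported in $\St$ and has the even symbol
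\begin{multline*}
\prod_{j=1}^d\Big[\Big(1+\nu\sum_i(2-2\cos\xi_i)\Big)^2+\Big(\sum_i(b_j)_i\sin\xi_i\Big)^2\Big]\\
=1+2d\nu|\xi|^2+t\chi^2\,\xi\cdot\big(X-\tfrac\lambda2I\big)\xi+O(|\xi|^4).
\end{multline*}
We define $\ell=(p-\pi)/t$. This stencil is even and has zero sum. By the choice of $\nu$, its symbol is $\xi\cdot S(z)\xi+O(|\xi|^4)$, which is (W1). Finally, $p-t\ell=\pi$, which gives (W2) and completes the proof of Lemma~\ref{lem:ref}.

\begin{thebibliography}{99}

\bibitem{Droniou} J.~Droniou, Finite volume schemes for diffusion equations: introduction to and review of modern methods, Math. Models Methods Appl. Sci. 24 (2014) 1575--1619.

\bibitem{Sharma} P.~Sharma, G.~W. Hammett, Preserving monotonicity in anisotropic diffusion, J. Comput. Phys. 227 (2007) 123--142.

\bibitem{MW} T.~S. Motzkin, W.~Wasow, On the approximation of linear elliptic differential equations by difference equations with positive coefficients, J. Math. and Phys. 31 (1953) 253--259.

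\bibitem{Kershaw} D.~S. Kershaw, Differencing of the diffusion equation in Lagrangian hydrodynamic codes, J. Comput. Phys. 39 (1981) 375--395.

\bibitem{Buet} C.~Buet, S.~Cordier, On the non existence of monotone linear schema for some linear parabolic equations, C. R. Math. Acad. Sci. Paris 340 (2005) 399--404.

\bibitem{NAE} J.~M. Nordbotten, I.~Aavatsmark, G.~T. Eigestad, Monotonicity of control volume methods, Numer. Math. 106 (2007) 255--288.

\bibitem{KNA} E.~Keilegavlen, J.~M. Nordbotten, I.~Aavatsmark, Sufficient criteria are necessary for monotone control volume methods, Appl. Math. Lett. 22 (2009) 1178--1180.

\bibitem{XuLiYue} H.~Xu, K.~Li, X.~Yue, A non-compact positivity-preserving numerical scheme for elliptic differential equations based on mathematical expectation, arXiv:2604.02797 (2026).

\bibitem{Rybak} I.~V. Rybak, Monotone and conservative difference schemes for elliptic equations with mixed derivatives, Math. Model. Anal. 9 (2004) 169--178.

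\bibitem{LiZhang} H.~Li, X.~Zhang, A monotone $Q^1$ finite element method for anisotropic elliptic equations, arXiv:2310.16274 (2023).

\bibitem{Huang} W.~Huang, Discrete maximum principle and a Delaunay-type mesh condition for linear finite element approximations of two-dimensional anisotropic diffusion problems, arXiv:1008.0562 (2010).

\bibitem{Kocan} M.~Kocan, Approximation of viscosity solutions of elliptic partial differential equations on minimal grids, Numer. Math. 72 (1995) 73--92.

\bibitem{FM} J.~Fehrenbach, J.-M. Mirebeau, Sparse non-negative stencils for anisotropic diffusion, J. Math. Imaging Vision 49 (2014) 123--147.

\bibitem{Ngo} C.~Ngo, W.~Huang, Monotone finite difference schemes for anisotropic diffusion problems via nonnegative directional splittings, Commun. Comput. Phys. 19 (2016) 473--495.

\bibitem{LePotier} C.~Le~Potier, Sch\'ema volumes finis monotone pour des op\'erateurs de diffusion fortement anisotropes sur des maillages de triangles non structur\'es, C. R. Math. Acad. Sci. Paris 341 (2005) 787--792.

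\bibitem{Lipnikov} K.~Lipnikov, M.~Shashkov, D.~Svyatskiy, Yu.~Vassilevski, Monotone finite volume schemes for diffusion equations on unstructured triangular and shape-regular polygonal meshes, J. Comput. Phys. 227 (2007) 492--512.

\bibitem{DLP} J.~Droniou, C.~Le~Potier, Construction and convergence study of schemes preserving the elliptic local maximum principle, SIAM J. Numer. Anal. 49 (2011) 459--490.

\bibitem{BH64} J.~H. Bramble, B.~E. Hubbard, New monotone type approximations for elliptic problems, Math. Comp. 18 (1964) 349--367.

\bibitem{Lorenz} J.~Lorenz, Zur Inversmonotonie diskreter Probleme, Numer. Math. 27 (1977) 227--238.

\bibitem{Novikov} S.~P. Novikov, I.~A. Dynnikov, Discrete spectral symmetries of low-dimensional differential operators and difference operators on regular lattices and two-dimensional manifolds, Russian Math. Surveys 52 (1997) 1057--1116.

\bibitem{Kac} M.~Kac, A stochastic model related to the telegrapher's equation, Rocky Mountain J. Math. 4 (1974) 497--509.

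\bibitem{ANT} D.~Aregba-Driollet, R.~Natalini, S.~Tang, Explicit diffusive kinetic schemes for nonlinear degenerate parabolic systems, Math. Comp. 73 (2004) 63--94.

\bibitem{BH62} J.~H. Bramble, B.~E. Hubbard, On the formulation of finite difference analogues of the Dirichlet problem for Poisson's equation, Numer. Math. 4 (1962) 313--327.

\bibitem{DDS} A.~Dr\u{a}g\u{a}nescu, T.~F. Dupont, L.~R. Scott, Failure of the discrete maximum principle for an elliptic finite element problem, Math. Comp. 74 (2005) 1--23.

\bibitem{Gibou} F.~Gibou, R.~P. Fedkiw, L.-T. Cheng, M.~Kang, A second-order-accurate symmetric discretization of the Poisson equation on irregular domains, J. Comput. Phys. 176 (2002) 205--227.

\bibitem{EGH} R.~Eymard, T.~Gallou\"et, R.~Herbin, Finite volume methods, in: Handbook of Numerical Analysis, Vol.~VII, North-Holland, Amsterdam, 2000, pp.~713--1020.

\end{thebibliography}
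\end{document}
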